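\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Be}{\mathsf{Be}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\hr}{\leq_{\mathrm{hr}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{\bf A monotone bridge between Dirichlet and Geometric stick-breaking processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a stick-breaking prior whose length variables are sampled from a species sampling process with base measure $\Be(1,\theta)$. Gil-Leyva and Mena showed that it tends to a Dirichlet or a Geometric process when the tie probability tends to zero or one. We prove that these conditions are also necessary, and that the two limits bound every prior of the class, in an order that compares all expected concave sums of the weights. For a family of directing measures that includes the Dirichlet process, we prove that the passage between the limits is strictly monotone. This settles their conjecture on the expected number of clusters, for every sample size and all values of the parameters.
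\end{abstract}

\section{Introduction}

Discrete non-parametric priors are often compared and calibrated through the number $K_n$ of distinct values in a sample of size $n$. For the Dirichlet process \citep{F73} the law of $K_n$ is explicit. Much less is known for a general stick-breaking process
\begin{equation}\label{eq:sb}
\bmu=\sum_{j\geq1}w_j\delta_{\xi_j},\qquad w_j=v_j\prod_{i<j}(1-v_i),
\end{equation}
where the atoms $\xi_j$ are i.i.d.\ from a diffuse law $\mu_0$ on a Polish space, independently of the $[0,1]$-valued length variables $v_j$. Independent $\Be(1,\theta)$ length variables give the Dirichlet process \citep{S94}, and identical ones give the Geometric process \citep{FMW10}.

\citet{GM23} connected these two models by taking the length variables exchangeable. Their limit theorem (Theorem 3.3 and Corollary 4.2; we use the numbering of the arXiv version) covers length variables sampled from a species sampling process $\bnu$ with base measure $\Be(1,\theta)$. It states that $\bmu$ converges to the Dirichlet process if the tie probability $\rho=\Prob[v_1=v_2]$ tends to zero, and to the Geometric process if $\rho$ tends to one. The theorem does not locate the intermediate priors relative to the limits. When $\bnu$ is itself a Dirichlet process with total mass $\beta$, so that $\rho=1/(1+\beta)$, simulations led them to conjecture, in their Section 5.1.2, that
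\begin{equation}\label{eq:conj}
\Esp\big[K_n^{(\infty,\theta)}\big]\leq\Esp\big[K_n^{(\beta_2,\theta)}\big]\leq\Esp\big[K_n^{(\beta_1,\theta)}\big]\leq\Esp\big[K_n^{(0,\theta)}\big],\qquad 0<\beta_1<\beta_2 .
\end{equation}
Here $\beta=\infty$ denotes the Dirichlet process and $\beta=0$ the Geometric process.

Limit theorems of the same kind hold for Markov length variables \citep{GMN20,GLMP26}, where $K_n$ is again explored by simulation. Large sample results are available for i.i.d.\ length variables \citep{G04} and for the Geometric process. For instance, \citet{DMP22} show that $\Esp[K_n^{(0,1)}]\sim\frac12(\log n)^2$, whereas $\Esp[K_n^{(\infty,1)}]\sim\log n$. To our knowledge, none of the three inequalities in \eqref{eq:conj} has been proved for general $n$.

We prove all three, and each in a stronger form. The outer inequalities hold for every species sampling process $\bnu$ with base measure $\Be(1,\theta)$. The middle one holds for a class of normalized completely random measures. They are valid for all concave sums of the weights, of which the mean of $K_n$ is one example. We also prove the converse of the limit theorem for species sampling driven length variables, with an arbitrary diffuse base measure.

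Section \ref{sec:prelim} defines the order and the class of length variables we use. Section \ref{sec:tied} contains the two-sided bound and the converse, and Section \ref{sec:nrm} the monotonicity theorem. Section \ref{sec:ex} deduces \eqref{eq:conj}, treats other models, and gives counterexamples to three natural extensions. Proofs are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

For a sequence $\W=(w_j)_{j\geq1}$ of random weights that add up to one, put
\[
H_{\W}(x)=\Esp\sum_{j\geq1}\min(w_j,x),\qquad 0\leq x\leq1 .
\]
This function is continuous by dominated convergence. We write $\W\preceq\W'$ if $H_{\W}\leq H_{\W'}$, and $\W\prec\W'$ if in addition the two functions are not identical. A continuous concave function on $[0,1]$ with $\phi(0)=0$ can be written as
\[
\phi(w)=\phi(1)w+\int_{(0,1)}\{\min(w,x)-wx\}\,(-\phi'')(dx).
\]
Hence $\W\preceq\W'$ if and only if $\Esp\sum_j\phi(w_j)\leq\Esp\sum_j\phi(w'_j)$ for all such $\phi$. The choice $\phi(w)=-w\log w$ gives the expected entropy, and $\phi(w)=1-(1-w)^n$ gives
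\begin{equation}\label{eq:KH}
\Esp[K_n]=1+n(n-1)\int_0^1\{H_{\W}(x)-x\}(1-x)^{n-2}dx,\qquad n\geq2 .
\end{equation}
In particular, $\W\prec\W'$ implies $\Esp[K_n]<\Esp[K'_n]$ for every $n\geq2$.

Let $\nu_0$ be a diffuse law on $[0,1]$ and let $\Pi$ be any random partition of $\N=\{1,2,\ldots\}$. Given $\Pi$, assign i.i.d.\ values with law $\nu_0$ to its blocks, and let $v_j$ be the value of the block that contains $j$. We call $(v_j)_{j\geq1}$ \emph{tied length variables} with \emph{pattern} $\Pi$ and base measure $\nu_0$, and we keep the notation $\rho=\Prob[v_1=v_2]$. Samples from species sampling processes with base measure $\nu_0$ are the case in which $\Pi$ is exchangeable \citep{P96}. The partition into singletons gives i.i.d.\ length variables, and the partition with one block gives the Geometric process. We denote the corresponding weights by $\W^{\ind}$ and $\W^{\geo}$, and the processes by $\bmu^{\ind}$ and $\bmu^{\geo}$.

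Tied length variables always give weights that add up to one, because $\Prob[v_j>\delta\text{ infinitely often}]\geq\nu_0((\delta,1])\to1$ as $\delta\to0$.

\begin{rem}
The support condition in Theorem 3.1 of \citet{GM23} has a simple exact form. Suppose the length variables are tied or exchangeable, with marginal law $\nu_0$, and the weights add up to one. Then $\bmu$ has full support if and only if $\nu_0((0,\varepsilon))>0$ for all $\varepsilon\in(0,1)$. Indeed, by \citet{BO14}, full support is equivalent to $\Prob[\max_jw_j<\varepsilon]>0$ for all $\varepsilon$. Necessity holds because the first non-zero $v_j$ equals $w_j$. For sufficiency we argue as in \citet{GM23}. Choose $\delta>0$ with $p=\nu_0((\delta,\varepsilon))>0$, and $m$ with $(1-\delta)^m<\varepsilon$. The event $v_1,\ldots,v_m\in(\delta,\varepsilon)$ has probability at least $p^m$, and on it all weights are smaller than $\varepsilon$.
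\end{rem}

\section{Stick-breaking processes with tied length variables}\label{sec:tied}

When $\nu_0=\Be(1,\theta)$, the sequence $\W^{\ind}$ consists of the Dirichlet weights. Our first result shows that these and the Geometric weights are the least and the greatest elements of the class. The pattern need not be exchangeable.

\begin{theo}\label{theo:bounds}
Let $\theta>0$, and let $\W$ be the weights of tied length variables with base measure $\Be(1,\theta)$ and any pattern $\Pi$. Then
\[
\W^{\ind}\preceq\W\preceq\W^{\geo}.
\]
The first relation is strict unless $\Pi$ almost surely consists of singletons. The second is strict unless $\Pi$ almost surely has one block.
\end{theo}

Thus, whatever species sampling process with this base measure drives the length variables,
\[
\sum_{i=0}^{n-1}\frac{\theta}{\theta+i}\;\leq\;\Esp[K_n]\;\leq\;\Esp\big[K_n^{(0,\theta)}\big],\qquad n\geq1 .
\]
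The proof rests on the identity (Lemma \ref{lem:rep})
\begin{equation}\label{eq:rep}
e^{s}\big\{H_{\W}(e^{-s})-H_{\W^{\ind}}(e^{-s})\big\}=\sum_{k\geq1}\int_0^sc_k(s-u)\,g_k(u)\,du .
\end{equation}
The kernels $c_k$ are explicit, non-negative and independent of the pattern. The pattern enters only through the functions $g_k$. These take values in $[0,1]$, and equal $0$ for the Dirichlet process and $1$ for the Geometric process.

For $n=2$ the bounds on $\Esp[K_n]$ hold for every base measure, with gaps at least proportional to $\rho$ and $1-\rho$. This turns the limit theorem into a characterization. The ``if'' parts below are Corollary 4.2 of \citet{GM23}.

\begin{theo}\label{theo:iff}
Let $\mu_0^{(m)}\to\mu_0$ and $\nu_0^{(m)}\to\nu_0$ weakly, all these laws being diffuse. Let $\bmu^{(m)}$ be as in \eqref{eq:sb}, with atoms from $\mu_0^{(m)}$ and length variables sampled from a species sampling process with base measure $\nu_0^{(m)}$ and tie probability $\rho^{(m)}\in(0,1)$. Let $\bmu^{\ind}$ and $\bmu^{\geo}$ be built from $\mu_0$ and $\nu_0$. Then
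\begin{itemize}
\item[i)] $\bmu^{(m)}$ converges weakly in distribution to $\bmu^{\ind}$ if and only if $\rho^{(m)}\to0$;
\item[ii)] $\bmu^{(m)}$ converges weakly in distribution to $\bmu^{\geo}$ if and only if $\rho^{(m)}\to1$.
\end{itemize}
\end{theo}

\section{Length variables driven by normalized random measures}\label{sec:nrm}

We now compare two intermediate priors. Let $\kappa:(0,\infty)\to[0,\infty)$ satisfy
\begin{equation}\label{eq:levy}
\int_0^\infty\min(1,x)\,\frac{\kappa(x)}{x}\,dx<\infty,\qquad\int_0^\infty\frac{\kappa(x)}{x}\,dx=\infty .
\end{equation}
For $\beta>0$, let $(J_i)$ be the points of a Poisson process with intensity $\beta\kappa(x)x^{-1}dx$, and independently let $(v_i^*)$ be i.i.d.\ $\Be(1,\theta)$. Then
\[
\bnu_\beta=\frac{\sum_iJ_i\delta_{v_i^*}}{\sum_iJ_i}
\]
is a normalized completely random measure with total mass parameter $\beta$ \citep{RLP03}. Denote by $\W_\beta$ the weights \eqref{eq:sb} when the length variables are sampled from $\bnu_\beta$.

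\begin{theo}\label{theo:mono}
Assume \eqref{eq:levy} and that $u\mapsto\kappa(e^u)$ is log-concave. Then, for every $\theta>0$,
\[
\W_{\beta_2}\preceq\W_{\beta_1},\qquad0<\beta_1<\beta_2 .
\]
If moreover $\int_0^\infty\kappa(x)dx<\infty$, the relation is strict.
\end{theo}

By \eqref{eq:rep}, it is enough to show that each $g_k$ decreases with $\beta$. We first replace the exchangeable pattern, without changing any $g_k$, by one whose blocks are runs of consecutive integers. The run lengths are the marks of a Poisson process with intensity proportional to $\beta$, so lowering $\beta$ deletes runs. We then prove that deleting runs can only increase $g_k$.

Both steps have antecedents. For a Dirichlet $\bnu_\beta$ the runs are those of the Feller coupling, described through record values as in Ignatov's approach \citep[see][]{NP20}. The Poisson calculus for general $\kappa$ is of the kind used by \citet{JLP09}. The deletion lemma is close in spirit to the monotonicity theorems of \citet{B80} for renewal processes with decreasing failure rate, although our steps are not identically distributed.

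\section{Examples}\label{sec:ex}

\subsection{Dirichlet driven stick-breaking processes}

For $\kappa(x)=e^{-x}$, the measure $\bnu_\beta$ is a Dirichlet process with total mass $\beta$, and $\log\kappa(e^u)=-e^u$ is concave. Setting $\W_0=\W^{\geo}$ and $\W_\infty=\W^{\ind}$, we obtain the conjecture.

\begin{cor}\label{cor:conj}
For Dirichlet driven length variables, $\W_{\beta_2}\prec\W_{\beta_1}$ whenever $0\leq\beta_1<\beta_2\leq\infty$. For all $\theta>0$ and $n\geq2$, the map $\beta\mapsto\Esp[K_n^{(\beta,\theta)}]$ is continuous and strictly decreasing on $[0,\infty]$. In particular, \eqref{eq:conj} holds with strict inequalities.
\end{cor}

So, once $\theta$ is fixed, any prior guess for $\Esp[K_n]$ between the Dirichlet and the Geometric values determines exactly one $\beta$.

\subsection{Other directing measures and Markov length variables}

\begin{cor}\label{cor:other}
Let the base measure be $\Be(1,\theta)$. With respect to $\preceq$, the following hold.
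\begin{itemize}
\item[a)] If $\bnu$ is a normalized generalized gamma process, with $\kappa(x)\propto x^{-\alpha}e^{-x}$ and $0<\alpha<1$, the weights are strictly decreasing in $\beta$. This includes the normalized inverse-Gaussian process.
\item[b)] If $\bnu$ is a Pitman--Yor process with discount $\alpha\in(0,1)$ and strength $\beta>0$, the weights are strictly decreasing in $\beta$.
\item[c)] If $\bnu$ is a normalized $\alpha$-stable process, the weights are non-increasing in $\alpha\in(0,1)$.
\item[d)] Suppose that, independently for each $j$, $v_{j+1}$ repeats $v_j$ with probability $\rho$ and is otherwise a fresh draw \citep[cf.\ the lazy processes of][]{GLMP26}. Then the weights are non-decreasing in $\rho\in[0,1]$.
\end{itemize}
\end{cor}

\subsection{Limits of the comparison}

One might expect that positive dependence among the length variables always produces more clusters. It does not. The results above can fail for general exchangeable sequences and for other base measures, and they do not extend to a stochastic ordering of $K_n$.

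\begin{prop}\label{prop:sharp}
\leavevmode
\begin{itemize}
\item[a)] For every $\theta>0$ there are exchangeable length variables with $\Be(1,\theta)$ marginals for which $\Esp[K_2]<\Esp[K_2^{(\infty,\theta)}]$.
\item[b)] Let $\nu_0^{(n)}$ be the law of $1-n^{-U}$, with $U$ uniform on $[2/5,11/20]$. For a fixed pattern and base measure $\nu_0^{(n)}$, we have $\Esp[K_n]\to(25-\rho)/9$ as $n\to\infty$. Hence, with this base measure and $n$ large, all three inequalities in \eqref{eq:conj} are reversed.
\item[c)] For $0<\beta<\infty$ and all large $n$, $K_n^{(\beta,\theta)}$ is not stochastically larger than $K_n^{(\infty,\theta)}$.
\end{itemize}
\end{prop}

\section{Final comments}

Theorem \ref{theo:bounds} covers all species sampling directing measures with base measure $\Be(1,\theta)$, but Theorem \ref{theo:mono} covers only some paths between the two extremes. For the Pitman--Yor family we have not proved monotonicity in a negative strength parameter, nor in the discount when the strength is non-zero. We also do not know whether the probability of a new cluster, $\Esp[K_{n+1}]-\Esp[K_n]$, is monotone in $\beta$. In general it is not a concave sum of the weights, so the order $\preceq$ does not decide it.

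\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Power sums of the weights}\label{sec:power}

Consider tied length variables with pattern $\Pi$. For $z>1$ and $v\sim\nu_0$ define
\[
M(z)=\Esp\sum_{j\geq1}w_j^z,\qquad\ell_k=\Esp\big[(1-v)^{kz}\big],\qquad r_k=\frac{\Esp[v^z(1-v)^{kz}]}{\ell_k-\ell_{k+1}},\qquad k\geq0 .
\]
Let $a_j$ be the number of indices $i<j$ in the block of $j$, and put
\[
O_j=\prod_{B\in\Pi:\,j\notin B}\ell_{|B\cap\{1,\ldots,j\}|},\qquad D_j=(\ell_{a_j}-\ell_{a_j+1})O_j,\qquad P_k=\Esp\sum_{j\geq1}\Ind_{\{a_j\geq k\}}D_j .
\]
We omit the dependence of $\ell_k,r_k,O_j,D_j$ and $P_k$ on $z$. For $k\geq1$, the singleton pattern has $P_k=0$ and the one-block pattern has $P_k=\ell_k$.

\begin{lem}\label{lem:power}
For every diffuse $\nu_0$ we have $1\geq r_0>r_1>\cdots>0$, $0\leq P_k\leq\ell_k$, and
\begin{equation}\label{eq:M}
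r_0-M(z)=\sum_{k\geq1}(r_{k-1}-r_k)P_k .
\end{equation}
Consequently $M^{\ind}(z)=r_0$ and
\begin{equation}\label{eq:gaps}
M^{\ind}(z)-M(z)\geq(r_0-r_1)P_1,\qquad M(z)-M^{\geo}(z)\geq(r_0-r_1)(\ell_1-P_1).
\end{equation}
\end{lem}

\begin{proof}
The function $v^z/\{1-(1-v)^z\}$ is strictly increasing on $(0,1]$ with values in $(0,1]$. The number $r_k$ is its mean under the law proportional to $\{1-(1-v)^z\}(1-v)^{kz}\nu_0(dv)$. Passing from $k$ to $k+1$ tilts this diffuse law by a strictly decreasing function, so $r_{k+1}<r_k$ by Chebyshev's covariance inequality.

For the other claims we may condition on $\Pi$, so assume it is deterministic. Let
\[
\Lambda_j=\Esp\prod_{i\leq j}(1-v_i)^z=\prod_{B\in\Pi}\ell_{|B\cap\{1,\ldots,j\}|}.
\]
Then $\Lambda_0=1$, $\Lambda_j\to0$, $D_j=\Lambda_{j-1}-\Lambda_j$ and $\Esp[w_j^z]=r_{a_j}D_j$. Therefore $r_0-M(z)=\sum_j(r_0-r_{a_j})D_j$, which is \eqref{eq:M}.

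If every block has fewer than $k$ elements, then $P_k=0$. Otherwise let $j^*$ be the first index with $a_{j^*}=k-1$. No index $j\leq j^*$ has $a_j\geq k$, and $\sum_{j>j^*}D_j=\Lambda_{j^*}=\ell_kO_{j^*}$. Thus
\begin{equation}\label{eq:compl}
\ell_k-P_k=\ell_k(1-O_{j^*})+\sum_{j>j^*}\Ind_{\{a_j<k\}}D_j\geq0 .
\end{equation}
To get \eqref{eq:gaps}, compare \eqref{eq:M} with its versions for the two extreme patterns and keep only the term $k=1$.
\end{proof}

\begin{lem}\label{lem:rep}
Let $\nu_0=\Be(1,\theta)$. For $k\geq1$ there are functions $c_k\geq0$, not depending on $\Pi$, and $0\leq g_k\leq1$ such that, for all $z>1$,
\begin{equation}\label{eq:cg}
\int_0^\infty e^{-zs}c_k(s)ds=\frac{\ell_k(r_{k-1}-r_k)}{z-1},\qquad\int_0^\infty e^{-zs}g_k(s)ds=\frac{P_k}{z\ell_k}.
\end{equation}
With these functions, \eqref{eq:rep} holds for almost every $s>0$.
\end{lem}

\begin{proof}
Here $\ell_k=\theta/(\theta+kz)$ is the Laplace transform of the exponential law with mean $k/\theta$ (of $\delta_0$ if $k=0$). Moreover
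\begin{equation}\label{eq:ell}
\ell_a-\ell_{a+1}=\frac z\theta\,\ell_a\ell_{a+1},\qquad\frac{\ell_l}{\ell_k}=\frac kl+\Big(1-\frac kl\Big)\ell_l\quad(l\geq k\geq1).
\end{equation}
A Beta integral gives
\[
r_k=\frac{\Gamma(z)\Gamma(\theta+kz+1)}{\Gamma(\theta+kz+z)}=(z-1)\int_0^1v^{z-2}(1-v)^{\theta+kz}dv .
\]

\emph{The kernels $c_k$.} Put $b=\theta/k$. Substitute $y=(1-v)/v$ in the integral for $r_{k-1}$, and $y=1/v$ in the integral for $r_k$. This yields
\[
\frac{r_{k-1}}{z-1}=\int_0^\infty y^bA_k(y)^{z+b}dy,\qquad\frac{r_k}{z-1}=\int_0^\infty y^bB_k(y)^{z+b}dy,
\]
where
\[
A_k(y)=\frac{y^{k-1}}{(1+y)^k},\qquad B_k(y)=\frac{(y-1)_+^k}{y^{k+1}} .
\]
We have $0\leq B_k<A_k<1$, since $(y^2-1)^k<y^{2k}$ for $y>1$. Also $\ell_k=b/(z+b)$ and $(A^{z+b}-B^{z+b})/(z+b)=\int_B^Ax^{z+b-1}dx$. So the first identity in \eqref{eq:cg} holds with
\[
c_k(s)=b\,e^{-bs}\int_0^\infty y^b\,\Ind_{\{B_k(y)<e^{-s}<A_k(y)\}}\,dy .
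\]

\emph{The functions $g_k$.} Let $\mathcal L$ be the class of functions of $z>1$ that are Laplace transforms of positive measures on $[0,\infty)$. It is closed under products, convergent sums and mixtures. It contains $O_j$ and, by \eqref{eq:ell}, $\ell_l/\ell_k$ for $l\geq k$. We claim that it contains both $P_k/(z\ell_k)$ and $(\ell_k-P_k)/(z\ell_k)$. It suffices to check this for deterministic $\Pi$. First,
\[
\frac{P_k}{z\ell_k}=\frac1\theta\sum_j\Ind_{\{a_j\geq k\}}\,\frac{\ell_{a_j}}{\ell_k}\,\ell_{a_j+1}O_j\in\mathcal L .
\]
If every block has fewer than $k$ elements, the second function is $1/z$. Otherwise \eqref{eq:compl} gives
\[
\frac{\ell_k-P_k}{z\ell_k}=\frac{1-O_{j^*}}{z}+\frac1\theta\sum_{j>j^*}\Ind_{\{a_j<k\}}\,\ell_{a_j}\ell_{a_j+1}\frac{O_j}{\ell_k}.
\]
The first term is the transform of the tail function of a probability law. An index $j>j^*$ with $a_j<k$ lies outside the block of $j^*$. So $O_j$ has a factor $\ell_l$ with $l\geq k$, and $O_j/\ell_k\in\mathcal L$. This proves the claim. The two transforms add up to $1/z$, hence the two measures add up to Lebesgue measure. The first therefore has a density $g_k$ with values in $[0,1]$.

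\emph{The identity.} Since $1-H_{\W}(x)=\Esp\sum_j(w_j-x)_+$,
\begin{equation}\label{eq:mellin}
\int_0^1x^{z-2}\{1-H_{\W}(x)\}dx=\frac{M(z)}{z(z-1)} .
\end{equation}
Thus the left side of \eqref{eq:rep} has Laplace transform $\{r_0-M(z)\}/\{z(z-1)\}$ for $z>1$. By \eqref{eq:M} and \eqref{eq:cg}, so does the right side. Uniqueness of Laplace transforms finishes the proof.
\end{proof}

As $H_{\W}$ is continuous, Lemma \ref{lem:rep} gives a criterion for two patterns with the same base measure $\Be(1,\theta)$:
\begin{equation}\label{eq:crit}
g_k\leq g'_k\ \text{ almost everywhere, for all }k\geq1\quad\Longrightarrow\quad\W\preceq\W' .
\end{equation}

\section{Patterns made of runs}\label{sec:runs}

In this section $\nu_0=\Be(1,\theta)$. The \emph{run pattern} with $\N$-valued lengths $L_1,L_2,\ldots$ divides $\N$ into consecutive intervals of these lengths. Let $E_1,E_2,\ldots$ be i.i.d.\ standard exponential variables, independent of the lengths. Put $\sigma_i=\theta^{-1}\sum_{m\leq i}L_mE_m$, so that $\sigma_i\to\infty$, and define
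\[
L(s)=L_i\qquad\text{for }\sigma_{i-1}\leq s<\sigma_i .
\]

\begin{lem}\label{lem:grun}
For a run pattern, $g_k(s)=1-\Esp[\min\{1,k/L(s)\}]$ for almost every $s$.
\end{lem}

\begin{proof}
Summing $D_j$ over each run and using \eqref{eq:ell},
\[
\frac{P_k}{z\ell_k}=\Esp\sum_i\Ind_{\{L_i>k\}}\frac{\ell_k-\ell_{L_i}}{z\ell_k}\prod_{m<i}\ell_{L_m}=\Esp\sum_i\Big(1-\frac k{L_i}\Big)_+\frac{1-\ell_{L_i}}{z}\prod_{m<i}\ell_{L_m}.
\]
Given the lengths, $z^{-1}(1-\ell_{L_i})\prod_{m<i}\ell_{L_m}$ is the Laplace transform of $s\mapsto\Prob[\sigma_{i-1}\leq s<\sigma_i]$.
\end{proof}

For laws on $\N$, the hazard rate order $\lambda\hr\lambda'$ means that $\lambda([l,\infty))=u_l\,\lambda'([l,\infty))$ for some non-increasing, non-negative sequence $(u_l)$. Equivalently, $\lambda$ is the law of $\min(L,C)$, where $L\sim\lambda'$ and $C$ is an independent variable with values in $\N\cup\{\infty\}$.

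\begin{lem}\label{lem:delete}
Consider two run patterns, each with independent lengths, with laws $(\lambda_i)_{i\geq1}$ and $(\lambda'_i)_{i\geq1}$. Suppose that one of the following holds:
\begin{itemize}
\item[a)] $\lambda_1\hr\lambda_2\hr\cdots$, and $(\lambda'_i)$ is a subsequence of $(\lambda_i)$;
\item[b)] $\lambda_i=\lambda$ and $\lambda'_i=\lambda'$ for all $i$, where $\lambda\hr\lambda'$.
\end{itemize}
Then $\Esp[h(L(s))]\geq\Esp[h(L'(s))]$ for all $s\geq0$ and every non-increasing $h:\N\to[0,1]$. In particular, $g_k\leq g'_k$ almost everywhere for all $k$.
\end{lem}

\begin{proof}
Rescale time so that $\theta=1$. For a continuous $G:[0,\infty)\to[0,1]$ define
\[
T_lG(s)=h(l)e^{-s/l}+\int_0^s\frac1l\,e^{-(s-x)/l}G(x)\,dx,\qquad T_\lambda G=\sum_{l\geq1}\lambda(\{l\})\,T_lG .
\]
These operators are monotone in $G$ and produce functions with values in $[0,1]$. Conditioning on the first holding time and iterating shows that
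\begin{equation}\label{eq:iter}
T_{\lambda_1}\cdots T_{\lambda_N}G(s)=\Esp\big[h(L(s));\,s<\sigma_N\big]+\Esp\big[G(s-\sigma_N);\,s\geq\sigma_N\big].
\end{equation}

Call $G$ \emph{$\lambda$-admissible} if it is continuously differentiable, non-increasing, and $T_\lambda G\geq G$. For such a $G$ and a fixed $s$, integration by parts gives
\[
\Delta(l):=T_lG(s)-G(s)=e^{-s/l}d(l),\qquad d(l)=h(l)-G(0)+\int_0^se^{x/l}|G'(x)|\,dx .
\]
The function $d$ is non-increasing in $l$, and $\Esp[\Delta(L)]\geq0$ for $L\sim\lambda$. We draw two consequences.

\emph{Claim 1. If $G$ is $\lambda$-admissible and $\tilde\lambda\hr\lambda$, then $G$ is $\tilde\lambda$-admissible.}

It suffices to show that $\Esp[\Delta(\min(L,c))]\geq0$ for each $c\in\N$. If $d(c)\geq0$, then $\Delta\geq0$ on $\{1,\ldots,c\}$ and we are done. If $d(c)<0$, then for $l>c$,
\[
\Delta(l)\leq e^{-s/l}d(c)\leq e^{-s/c}d(c)=\Delta(c).
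\]
So $\Delta(\min(L,c))\geq\Delta(L)$, and the claim follows.

\emph{Claim 2. If $G$ is $\lambda$-admissible, so is $T_\lambda G$.}

Monotonicity gives $T_\lambda(T_\lambda G)\geq T_\lambda G$. The derivative $(T_lG)'=-(T_lG-G)/l$ is continuous and bounded by one in absolute value. Hence $T_\lambda G$ is continuously differentiable and $(T_\lambda G)'(s)=-\Esp[\Delta(L)/L]$. If $\Delta\geq0$ on $\N$, this is non-positive. Otherwise let $l_0$ be the first integer with $d(l_0)<0$. Then $\Delta(l)/l\geq\Delta(l)/l_0$ for all $l$, so again $\Esp[\Delta(L)/L]\geq0$. Thus $T_\lambda G$ is non-increasing.

Now take a finite chain $\lambda_1\hr\cdots\hr\lambda_N$. The zero function is admissible for every law. By the two claims and backward induction, $G_i=T_{\lambda_{i+1}}\cdots T_{\lambda_N}0$ is $\lambda_i$-admissible for each $i\leq N$. In particular $T_{\lambda_i}G_i\geq G_i$. Applying $T_{\lambda_1}\cdots T_{\lambda_{i-1}}$ to this inequality, we see that deleting one factor from $T_{\lambda_1}\cdots T_{\lambda_N}0$ cannot increase it. The remaining laws still form a chain, so the same holds for any set of factors.

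In case (a), delete the factors that are not in the subsequence, and let $N\to\infty$ in \eqref{eq:iter}. In case (b), deletion gives $T_\lambda^NT_{\lambda'}^N0\geq T_{\lambda'}^N0$. By \eqref{eq:iter}, the two sides converge to $\Esp[h(L(s))]$ and $\Esp[h(L'(s))]$. The last assertion follows from Lemma \ref{lem:grun}, with $h(l)=\min(1,k/l)$.
\end{proof}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{theo:bounds}}

By \eqref{eq:cg}, the singleton pattern has $g_k=0$ and the one-block pattern has $g_k=1$. Every pattern has $0\leq g_k\leq1$, so \eqref{eq:crit} gives both relations.

For strictness, note that every $D_j$ is positive and that
\begin{equation}\label{eq:P1}
P_1=\Esp\sum_{j\geq2}\Ind_{\{a_j\geq1\}}D_j,\qquad\ell_1-P_1=\Esp\sum_{j\geq2}\Ind_{\{a_j=0\}}D_j .
\end{equation}
The first quantity is positive unless $\Pi$ almost surely consists of singletons. The second is positive unless $\Pi$ almost surely has one block. By \eqref{eq:gaps}, $M$ then differs from $M^{\ind}$ or from $M^{\geo}$, respectively. By \eqref{eq:mellin}, so do the corresponding functions $H$. \qed

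\subsection{Proof of Theorem \ref{theo:iff}}

Only necessity needs a proof. Take $z=2$. Keeping the term $j=2$ in \eqref{eq:P1}, we obtain from \eqref{eq:gaps}, for any diffuse base measure,
\begin{equation}\label{eq:quant}
\begin{aligned}
M^{\ind}(2)-M(2)&\geq(r_0-r_1)(\ell_1-\ell_2)\,\rho,\\
M(2)-M^{\geo}(2)&\geq(r_0-r_1)\,\ell_1(1-\ell_1)\,(1-\rho).
\end{aligned}
\end{equation}
The numbers $\ell_1,\ell_2,r_1$, $M^{\ind}(2)=r_0$ and $M^{\geo}(2)=\Esp[v/(2-v)]$, computed under $\nu_0^{(m)}$, converge to their values under $\nu_0$. So the coefficients of $\rho$ and $1-\rho$ in \eqref{eq:quant} have positive limits.

Choose a bounded continuous $f$ with $\Var_{\mu_0}(f)>0$. Since the atoms are i.i.d.\ and independent of the weights,
\[
\Var\Big(\int f\,d\bmu^{(m)}\Big)=M^{(m)}(2)\,\Var_{\mu_0^{(m)}}(f),
\]
and likewise for the limit. Hence convergence of $\bmu^{(m)}$ to $\bmu^{\ind}$ or $\bmu^{\geo}$ forces $M^{(m)}(2)$ to converge to $M^{\ind}(2)$ or $M^{\geo}(2)$, computed under $\nu_0$. Now \eqref{eq:quant} gives $\rho^{(m)}\to0$ or $\rho^{(m)}\to1$, respectively. \qed

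\subsection{Proof of Theorem \ref{theo:mono}}

The function $\kappa$ is non-increasing. Otherwise log-concavity would make $\kappa(e^u)$ decay at least exponentially as $u\to-\infty$, contradicting \eqref{eq:levy}. It then follows from \eqref{eq:levy} that $\kappa(x)\to0$ as $x\to\infty$. For integers $a\geq0$ and $t>0$ put
\[
p_a(t)=\int_0^\infty e^{-tx}\frac{(tx)^a}{a!}\kappa(x)\,dx=\frac1t\,\Esp\big[\kappa(\gamma_{a+1}/t)\big],
\]
where $\gamma_{a+1}$ is a sum of $a+1$ independent standard exponential variables. These numbers are finite and positive, and they decrease to zero as $a\to\infty$. So
\[
\lambda_t((a,\infty))=p_a(t)/p_0(t),\qquad a\geq0,
\]
defines a law $\lambda_t$ on $\N$. Fix $z>1$ and set
\[
\psi(t)=\int_0^t\sum_{a\geq0}p_a(u)(\ell_a-\ell_{a+1})\,du .
\]
For any pattern, let $Q_a=\Esp\sum_j\Ind_{\{a_j=a\}}O_j$. Since $P_k=\sum_{a\geq k}(\ell_a-\ell_{a+1})Q_a$, the functions $Q_a$ determine all the $g_k$.

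\medskip\noindent\emph{Step 1: the exchangeable pattern.} Given the jumps $(J_i)$, let $N_i$ be independent Poisson processes with rates $J_i$. Label each arrival of their superposition by the process it comes from. The labels are i.i.d.\ with probabilities $J_i/\sum_mJ_m$, so they generate the pattern of a sample from $\bnu_\beta$. Compensating the sum over arrivals gives
\[
Q_a=\int_0^\infty\Esp\sum_iJ_i\,\Ind_{\{N_i(t)=a\}}\prod_{m\neq i}\ell_{N_m(t)}\,dt .
\]
If $N$ is a Poisson process with rate $x$, then
\[
\Esp\big[1-\ell_{N(t)}\big]=\sum_{a\geq0}(\ell_a-\ell_{a+1})\Prob[N(t)>a]=\sum_{a\geq0}(\ell_a-\ell_{a+1})\int_0^txe^{-ux}\frac{(ux)^a}{a!}\,du .
\]
The integral of this expression against $\kappa(x)x^{-1}dx$ is $\psi(t)$. The Mecke formula and the Laplace functional of $(J_i)$ therefore give
\begin{equation}\label{eq:Q}
Q_a=\beta\int_0^\infty p_a(t)\,e^{-\beta\psi(t)}\,dt .
\end{equation}

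\medskip\noindent\emph{Step 2: a run pattern with the same $g_k$.} Let $t_1<t_2<\cdots$ be the points of a Poisson process with intensity $\beta p_0(t)dt$. They form an infinite increasing sequence, because
\[
\int_0^tp_0(u)\,du=\int_0^\infty(1-e^{-tx})\frac{\kappa(x)}{x}\,dx
\]
is finite and tends to infinity with $t$. Given these points, draw independent lengths $L_i\sim\lambda_{t_i}$. The resulting run pattern has
\[
Q_a=\Esp\sum_i\Ind_{\{L_i>a\}}\prod_{m<i}\ell_{L_m}.
\]
For $L\sim\lambda_t$ we have $p_0(t)\Prob[L>a]=p_a(t)$ and $p_0(t)\Esp[1-\ell_L]=\sum_ap_a(t)(\ell_a-\ell_{a+1})$. The same two Poisson formulas, applied to the marked process $(t_i,L_i)$, give \eqref{eq:Q} again. So the two patterns have the same functions $g_k$.

\medskip\noindent\emph{Step 3: the laws $\lambda_t$ form a chain.} Let $t<t'$. By log-concavity,
\[
R(y,y')=\kappa(y/t)\kappa(y'/t')-\kappa(y'/t)\kappa(y/t')\geq0\qquad\text{for }0<y<y'.
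\]
Indeed, the two pairs of arguments have the same product, and the second pair is the more spread out. By symmetrization,
\[
p_a(t)p_{a+1}(t')-p_{a+1}(t)p_a(t')=\iint_{0<y<y'}\frac{(y'-y)(yy')^ae^{-y-y'}}{tt'\,a!\,(a+1)!}\,R(y,y')\,dy\,dy'\geq0 .
\]
Thus $p_a(t)/p_a(t')$ is non-increasing in $a$, that is, $\lambda_t\hr\lambda_{t'}$.

\medskip\noindent\emph{Step 4: thinning.} Realize the points of Step 2 for $\beta_1$ by keeping each point for $\beta_2$ independently with probability $\beta_1/\beta_2$. Conditionally on both sets of points, Step 3 shows that Lemma \ref{lem:delete}(a) applies. Averaging, we obtain $g_k^{(\beta_2)}\leq g_k^{(\beta_1)}$ for all $k$. Then \eqref{eq:crit} gives $\W_{\beta_2}\preceq\W_{\beta_1}$.

\medskip\noindent\emph{Step 5: strictness.} Assume $\int\kappa<\infty$ and take $z=2$. By \eqref{eq:Q},
\[
M_\beta(2)=\beta\int_0^\infty e^{-\beta\psi(t)}\sum_{a\geq0}r_a(\ell_a-\ell_{a+1})p_a(t)\,dt .
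\]
This is $\beta$ times a Laplace transform that is finite for all $\beta>0$, so it is real analytic on $(0,\infty)$. If $H_{\W_{\beta_1}}=H_{\W_{\beta_2}}$, then by Step 4 and \eqref{eq:mellin} it is constant on $[\beta_1,\beta_2]$, and hence everywhere. We show that it is not constant.

The tie probability $\rho_\beta$ is positive, so $M_\beta(2)<r_0$ by \eqref{eq:quant}. For a bound in the other direction, note that $P_k\leq P_1$ and $r_0\leq1$, so \eqref{eq:M} gives $r_0-M_\beta(2)\leq P_1$. The first repeated length variable has index $j$ with probability at most $(j-1)\rho_\beta$, and in that case $\sum_{i\geq j}D_i=\ell_1^{j-1}$. Hence
\[
r_0-M_\beta(2)\leq\rho_\beta\sum_{j\geq2}(j-1)\ell_1^{j-1}.
\]
As $\int\kappa<\infty$, the law of large numbers gives $\bnu_\beta(A)\to\nu_0(A)$ in probability as $\beta\to\infty$, for each Borel set $A$. Since $\Var(\bnu_\beta(A))=\rho_\beta\,\nu_0(A)(1-\nu_0(A))$, we get $\rho_\beta\to0$. So $M_\beta(2)\to r_0$, and $M_\beta(2)$ is not constant. \qed

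\subsection{Proof of Corollaries \ref{cor:conj} and \ref{cor:other}}

The strict inequalities in Corollary \ref{cor:conj} follow from Theorems \ref{theo:bounds} and \ref{theo:mono} together with \eqref{eq:KH}. For continuity, the restriction of the pattern to $\{1,\ldots,m\}$ has the Ewens distribution, which is continuous in $\beta\in[0,\infty]$. So the first $m$ terms of $\Esp[K_n]=\sum_j\Esp[1-(1-w_j)^n]$ are continuous. By H\"older's inequality, the remainder is at most
\[
n\,\Esp\prod_{i\leq m}(1-v_i)\leq n\,\Esp[(1-v_1)^m]=\frac{n\theta}{\theta+m},
\]
uniformly in $\beta$.

Part (a) of Corollary \ref{cor:other} is Theorem \ref{theo:mono}, since $-\alpha u-e^u$ is concave and $\kappa$ is integrable.

For (b), take $\kappa(x)=\alpha x^{-\alpha}e^{-x}/\Gamma(1-\alpha)$. By Proposition 21 of \citet{PY97}, the Pitman--Yor process with parameters $(\alpha,\beta)$, $\beta>0$, is distributed as $\bnu_\gamma$, where the total mass parameter $\gamma$ is an independent Gamma variable with shape $\beta/\alpha$ and unit rate. For $\beta_1<\beta_2$ these variables can be coupled so that $\gamma_1<\gamma_2$. Apply (a) conditionally on them and average. Strictness is preserved, because $\Esp[K_2]$ is strictly ordered for each value of $(\gamma_1,\gamma_2)$.

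For (c), take $\kappa(x)=x^{-\alpha}$ in Steps 1 and 2 above. Then $\lambda_t((a,\infty))=\prod_{i=1}^a(1-\alpha/i)$. This law does not depend on $t$, and it decreases with $\alpha$ in the hazard rate order. So Lemma \ref{lem:delete}(b) and \eqref{eq:crit} apply.

In (d), for $\rho<1$, the pattern consists of i.i.d.\ runs with $\Prob[L_i>a]=\rho^a$, and the same argument applies. The case $\rho=1$ is covered by Theorem \ref{theo:bounds}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

(a) Let $\nu_0=\Be(1,\theta)$. Choose a polynomial $p$, with $|p|\leq1/2$ on $[0,1]$, that is orthogonal in $L^2(\nu_0)$ to $1$ and $v^2$ but not to $v$. Sample the length variables from $\bnu=(1\pm p)\nu_0$, where the sign is chosen by a fair coin. They are exchangeable with marginal law $\nu_0$, and
\[
2-\Esp[K_2]=\Esp\sum_jw_j^2=\Esp\left[\frac{\int v^2\,\bnu(dv)}{\int(2v-v^2)\,\bnu(dv)}\right].
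\]
The numerator is deterministic and the denominator is not. By Jensen's inequality, the right side strictly exceeds its value for $\bnu=\nu_0$.

(b) Write $1-v_j=n^{-U_j}$, so that $nw_j=v_j\,n^{1-U_1-\cdots-U_{j-1}}$. Then $nw_1$ and $nw_2$ tend to infinity, and $\sum_{j\geq4}nw_j\leq n^{-1/5}$. The remaining term $nw_3$ tends to infinity if $U_1+U_2<1$, and to zero if $U_1+U_2>1$. Hence
\[
\Esp[K_n]\to2+\Prob[U_1+U_2<1]=2+\frac23\,\rho+\frac79\,(1-\rho)=\frac{25-\rho}{9}.
\]

(c) Let $Z=-\int\log(1-v)\,\bnu(dv)$. This positive variable has mean $1/\theta$ and variance $\rho/\theta^2>0$. Since $\Esp|\log v_1|<\infty$, the conditional strong law of large numbers gives $j^{-1}\log w_j\to-Z$ almost surely. Fix $\varepsilon\in(0,1)$. With probability tending to one, the sample therefore contains every atom of index $j\leq(1-\varepsilon)Z^{-1}\log n$ and no atom of index $j\geq(1+\varepsilon)Z^{-1}\log n$. Thus $K_n^{(\beta,\theta)}/\log n\to1/Z$ in probability, and in the same way $K_n^{(\infty,\theta)}/\log n\to\theta$. Choose $\theta'<\theta$ with $\Prob[1/Z<\theta']>0$. For all large $n$,
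\[
\Prob\big[K_n^{(\beta,\theta)}\leq\theta'\log n\big]>\Prob\big[K_n^{(\infty,\theta)}\leq\theta'\log n\big],
\]
which rules out stochastic domination. \qed

\end{document}
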